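\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbO}{{\mathbb O}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bq}{{\bf q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\hT}{\tilde{T}}
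\newcommand{\aff}{{\rm aff}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Pf}{\noindent{\it Proof. }}
\newcommand{\car}{\stackrel{\simeq}{\longrightarrow}}

\begin{document}

\title[Pro-$p$ Iwahori-Hecke algebras and affine flag varieties]{Pro-$p$ Iwahori-Hecke algebras and affine flag varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sH^{(1)}$ be the pro-$p$ Iwahori-Hecke algebra over $\overline{\bbF}_p$ of a split reductive group over a local field, and let $\cF^{(1)}$ be the natural torus torsor over its affine flag variety. We prove that the equivariant $K'$-theory of $\cF^{(1)}$, for a torus acting through its Lang isogeny, is the regular representation of $\sH^{(1)}$. The action is by twisted Demazure operators, and the standard basis corresponds to the boundary ideals of Lang coverings of Schubert varieties. This establishes in corrected form two predictions of T.~Schmidt, both of which fail when taken literally. We also treat other coefficient rings, and arbitrary connected reductive groups.
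\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\bbF_q$ of characteristic $p$, and put $k=\overline{\bbF}_p$. Let $G$ be a connected reductive group over $F$. An Iwahori subgroup $I\subset G(F)$ and its pro-$p$ radical $I^{(1)}$ define two convolution algebras
$$\sH_R=R[I\backslash G(F)/I]\qquad{\rm and}\qquad \sH^{(1)}_R=R[I^{(1)}\backslash G(F)/I^{(1)}]$$
over any commutative ring $R$. For $R=k$ the second is the more important one, since every nonzero smooth $k$-representation of $G(F)$ has nonzero $I^{(1)}$-invariants. Its structure was determined by Vign\'eras \cite{Vi}.

\vskip8pt

For $G$ split, simple and simply connected, Schmidt \cite{S1} identified the regular representation of $\sH_{k[\hT]}$ with $K'_{\hT}(\cF)\otimes k$. Here $\cF=LG/\cB$ is the affine flag variety over $k$, and $\hT=T\times\bG_m$ is a maximal torus extended by loop rotation. The algebra acts by Demazure operators, and its standard basis goes, up to sign, to the classes $[\cO_{S_w}]$ of the Schubert varieties. He predicted that this extends to all split reductive groups, and that it extends to $\sH^{(1)}$ on replacing $\cB$ by its pro-unipotent radical $\cB^{(1)}$. In this note we settle both questions. Each needs a correction. The Demazure operators generate the classes $[\cO_{S_w}]$ as in \cite{S1} if and only if $p\nmid|\pi_1(G_{\rm der})|$ (Proposition \ref{prop-nonnormal}). Moreover, for $\cF^{(1)}=LG/\cB^{(1)}$ the $k[\hT]$-module $K'_{\hT}(\cF^{(1)})\otimes k$ is torsion (Proposition \ref{prop-torsion}).

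\vskip8pt

To describe the correct statement, let $G$ be any split connected reductive group. The space $\cF^{(1)}$ is a $T$-torsor over $\cF$, so $\hT\times T$ acts on it. We compose this action with the Lang isogeny $h\mapsto h^{q-1}$. Equivariant sheaves then decompose according to the characters $\chi$ of the finite torus $T(\bbF_q)$. The preimage of $S_w$ in $\cF^{(1)}$ has a natural normal ramified covering $\tilde S_w$ with group $T(\bbF_q)$. Let $\cJ_w=\bigoplus_\chi\cJ_w(\chi)$ be the direct image of the ideal of its boundary. We construct twisted Demazure operators which define an action of $\sH^{(1)}$, and our main result (Theorem \ref{thm-main}) is an isomorphism of right modules
$$\sH^{(1)}_{k[\hT]}\car K'_{\hT\times T}(\cF^{(1)})\otimes k.$$
Up to explicit roots of unity, it sends the isotypic components of the characteristic function of a double coset over $w$ to the classes $[\cJ_w(\chi)]$. The second basis of Vign\'eras corresponds in the same way to the structure sheaves of the $\tilde S_w$. There is no restriction on $p$.

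\vskip8pt

We go beyond the two predictions in two directions. First, the operators admit a deformation, which gives $\sH^{(1)}_R\simeq K'_T(\cF^{(1)})\otimes R$ for every algebra $R$ over $\bbZ[\frac1{q-1},\mu_{2(q-1)}]$. One group of coherent sheaves therefore serves for both mod $p$ and complex coefficients. Secondly, with mod $p$ coefficients we remove the hypothesis that $G$ is split (Theorem \ref{thm-nonsplit}). For arbitrary $G$ we use the Kac-Moody flag variety attached to its local root datum. The regular representation is then the span of the Frobenius-stable Schubert classes, which is the whole $K'$-theory if $G$ is residually split.

\vskip8pt

We comment on earlier work. Over the complex numbers, Hecke actions on the $K$-theory of flag varieties go back to Lusztig \cite{Lu} and Kostant-Kumar \cite{KK}, and Demazure-Lusztig operators generate the motivic Chern classes of Schubert cells \cite{AMSS}. Versions of these operators depending on a fractional weight occur in the work of Sahi-Stokman-Venkateswaran \cite{SSV}, and in that of Koncki-Weber \cite{KW} on finite complex flag varieties. Our operators are of this kind. Their relations and formula (\ref{eq-BS}) have counterparts in these papers, although we give proofs adapted to our setting. What we add is their meaning in terms of Lang coverings in characteristic $p$ and the resulting model of $\sH^{(1)}$. We use the calculus of cyclic coverings \cite{EV} and Frobenius splitting \cite{MR}. The existence of non-normal Schubert varieties is a discovery of Haines-Louren\c{c}o-Richarz \cite{HLR}; we show that it remains visible in $K'$-theory modulo $p$. Geometric approaches of a different nature treat parahoric Hecke algebras \cite{CX}, \cite{CHS}, or use $\ell$-adic monodromic sheaves \cite{LY}. On the side of the dual group, $\sH^{(1)}_k$ has been related to the Vinberg monoid in \cite{PS} and \cite{S2}.

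\section{Loop groups and their flag varieties}

All varieties are over $k$. Let $G$ be a split connected reductive group over $\bbZ$, with split maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W_0$. The loop group is $LG(R)=G(R((t)))$. The subgroups $\cB\supset\cB^{(1)}$ consist of the elements of $G(R[[t]])$ whose value at $t=0$ lies in $B$, resp. in its unipotent radical. We put
$$\cF=LG/\cB,\qquad \cF^{(1)}=LG/\cB^{(1)}.$$
The torus $\hT=T\times\bG_m$ acts on both from the left, the second factor by rescaling $t$. The projection $\cF^{(1)}\to\cF$ is a $\hT$-equivariant right $T$-torsor. For a scheme $Y$ over $\cF$ we write $Y^{(1)}=Y\times_\cF\cF^{(1)}$.

\vskip8pt

Let $X=X^*(\hT)=X^*(T)\oplus\bbZ\delta$ and $\Lambda=X_*(T)$. The extended affine Weyl group is $W=\Lambda\rtimes W_0=W_\aff\rtimes\Omega$, where $(W_\aff,\cS)$ is a Coxeter system and $\Omega$ consists of the elements of length zero. It acts on $X$ and fixes $\delta$. For $s\in\cS$ we have $s\lambda=\lambda-\langle\lambda,\alpha_s^\vee\rangle\alpha_s$, where $\alpha_s\in X$ is the simple affine root and $\alpha_s^\vee\in\Lambda$ is the coroot of its gradient. To a reduced expression $w=\omega s_1\cdots s_l$ with $\omega\in\Omega$ we attach the positive affine roots and coroots
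$$\beta_j=\omega s_1\cdots s_{j-1}\alpha_{s_j},\qquad \beta_j^\vee=\omega s_1\cdots s_{j-1}\alpha_{s_j}^\vee\qquad(1\le j\le l).$$
We use the following standard facts.

\begin{itemize}
\item[(F1)] $\cF$ is stratified by $\hT$-stable cells $C_w$, $w\in W$. The reduced closure $S_w$ of $C_w$ is projective and is the union of the $C_v$ with $v\le w$. The cell $C_w$ is isomorphic to the representation of $\hT$ with the nonzero weights $\beta_1,\dots,\beta_l$. Its origin is denoted by $x_w$.

\item[(F2)] For $\mu\in X^*(T)$ the line bundle $\cL_\mu=\cF^{(1)}\times^Tk_\mu$ has weight $w\mu$ at $x_w$. Right translation by $\omega\in\Omega$ is an equivariant automorphism $r_\omega$ of $\cF$ with $r_\omega(x_w)=x_{w\omega}$.

\item[(F3)] For $s\in\cS$ there is an equivariant $\bP^1$-bundle $\pi_s:\cF\to\cF_s$. The fixed points of the fibre through $x_w$ are $x_w$ and $x_{ws}$. The relative cotangent bundle $\cK_s$ has weight $w\alpha_s$ at $x_w$. If $ws<w$, then $S_w$ is a union of fibres.

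\item[(F4)] The Bott-Samelson variety
$$Z=\{(y_0,\dots,y_l):\ y_0=x_\omega,\ \pi_{s_j}(y_{j-1})=\pi_{s_j}(y_j)\ {\rm for\ all}\ j\}$$
is a tower of $\bP^1$-bundles. Let $Z_j$ be the divisor $y_{j-1}=y_j$ and $\partial Z=\sum_jZ_j$. The map $f=y_l:Z\to S_w$ induces an isomorphism from $f^{-1}(C_w)=Z\setminus\partial Z$ onto $C_w$. There is a Frobenius splitting of $Z$ compatible with $\partial Z$.
\end{itemize}

For simply connected groups see \cite{Fa} and \cite[\S\S8, 9]{PR}. In general $\Omega$ permutes the connected components of $\cF$ simply transitively. In the neutral component, the cells, the fibres of the $\pi_s$ and the varieties $Z$ are those of the simply connected cover of $G_{\rm der}$; see also \cite[\S4]{FHLR}. Normality of $S_w$ is not asserted. Up to the end of \ref{sec-dem} we use no other property of $\cF$.

\vskip8pt

Since $C_w$ is an affine space, the torsor $C_w^{(1)}$ is trivial. Hence there is a $T$-equivariant morphism $\gamma_w:C_w^{(1)}\to T$, unique up to translation. For $\mu\in X^*(T)$ the function $\gamma^\mu=\mu\circ\gamma_w$ is a nowhere vanishing section of $\cL_{-\mu}$ over $C_w$. The units on $C_w$ are constant, so $\gamma^\mu$ is an eigenvector of $\hT$, of weight $-w\mu$ by (F2). In other words $\gamma_w(hx)=\kappa_w(h)\gamma_w(x)$, where $\kappa_w:\hT\to T$ is defined by $\mu\circ\kappa_w=w\mu$. For $\lambda\in X\otimes\bbQ$ put
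$$\Gamma_\lambda=-\sum_j\langle\lambda,\beta_j^\vee\rangle Z_j.$$
The next lemma is the Chevalley formula.

\begin{lemma}\label{lem-chev}
The rational section $\gamma^\mu$ of $f^*\cL_{-\mu}$ has divisor $\Gamma_{w\mu}$.
\end{lemma}
\Pf The divisor has the form $\sum c_jZ_j$, so $f^*\cL_{-\mu}\simeq k_{-w\mu}\otimes\cO(\sum c_jZ_j)$ equivariantly. Consider the fixed point of $Z$ which lies on $Z_j$ and on no other $Z_i$. It maps to $x_{s_{\beta_j}w}$, and $\cO(-Z_j)$ has weight $\beta_j$ there by (F3). Comparing weights gives $-s_{\beta_j}w\mu=-w\mu-c_j\beta_j$. \qed

\begin{lemma}\label{lem-van}
Let $\Gamma$ be a $\bbQ$-divisor supported on $\partial Z$. Suppose that, for some $m\geq 1$ prime to $p$, the divisor $m\Gamma$ is integral and $\cO(m\Gamma)$ is the pull-back of a line bundle on $S_w$. If $E=\lfloor\Gamma\rfloor$ or $E=\lceil\Gamma\rceil-\partial Z$, then $R^if_*\cO(E)=0$ for $i>0$.
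\end{lemma}
\Pf Put $\Theta=\Gamma-E$. Its coefficients lie in $[0,1)$ in the first case and in $(0,1]$ in the second. Let $r\equiv1\bmod m$ be a power of $p$ and let $\Phi$ be the $r$-th power Frobenius. Iterating the splitting of (F4) gives a retraction $\Phi_*\cO\to\cO$ which maps $\Phi_*\cO(-\partial Z)$ into $\cO(-\partial Z)$. Twisting by $\cO(\partial Z)$, we see that it extends to $\Phi_*\cO((r-1)\partial Z)\to\cO$.

Let $H$ be an effective divisor with $(r-1)\Theta+H\le(r-1)\partial Z$. Then $\cO\to\Phi_*\cO((r-1)\Theta+H)$ is split injective. Tensoring with $\cO(E)$, so is the composite
$$\cO(E)\longrightarrow\Phi_*\cO(rE)\longrightarrow\Phi_*\cO(E+H+(r-1)\Gamma).$$
The functor $\Phi_*$ commutes with $R^if_*$, and $\cO((r-1)\Gamma)$ is pulled back from $S_w$. By the projection formula it is enough to find $r$ and $H$ such that the natural map
\begin{equation}\label{eq-zero}
R^if_*\cO(E-(r-1)\Theta)\longrightarrow R^if_*\cO(E+H)
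\end{equation}
is zero.

In the first case, note that $\sum h_jZ_j$ is ample for $h_1\gg\dots\gg h_l>0$, since $Z_j$ comes from a section of the $j$-th $\bP^1$-bundle. For a large multiple $H$ of this divisor the target of (\ref{eq-zero}) vanishes. The required inequality holds for large $r$, as the coefficients of $\Theta$ are less than $1$.

In the second case take $H=0$, and let $\mathfrak a$ be the ideal of $S_w\setminus C_w$. By \cite[3.3.2]{EGA}, $\bigoplus_nR^if_*(\mathfrak a^n\cO(E))$ is finitely generated over $\bigoplus_n\mathfrak a^n$. A power of $\mathfrak a$ kills $R^if_*\cO(E)$, because $f$ is an isomorphism over $C_w$. Hence $R^if_*(\mathfrak a^n\cO(E))\to R^if_*\cO(E)$ is zero for some $n$. All coefficients of $\Theta$ are positive, so $\cO(E-(r-1)\Theta)\subset\mathfrak a^n\cO(E)$ for large $r$. Then (\ref{eq-zero}) is zero. \qed

\section{Equivariant $K$-theory for the Lang action}

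\subsection{Schubert classes}

Fix an integer $m\ge1$ prime to $p$. The cases $m=1$ and $m=q-1$ will correspond to $\sH$ and $\sH^{(1)}$. We let $\hT\times T$ act on $\cF^{(1)}$ by
$$(h,z)\cdot x=h^mxz^{-m}$$
and define
$$K=K'_{\hT\times T}(\cF^{(1)})=\varinjlim_YK'_{\hT\times T}(Y^{(1)}).$$
Here $K'$ is the Grothendieck group of equivariant coherent sheaves, and $Y$ runs through the finite unions of Schubert varieties. For $\lambda\in X_m=\frac1mX$ we denote by $e^\lambda$ the character $m\lambda$ of the acting torus $\hT$. With this convention the weights in (F1)--(F3) keep their meaning, and $K$ is a module over the representation ring $A=\bbZ[X_m]$. We have $A\otimes k=k[\hT]$.

\vskip8pt

The $m$-torsion subgroup $T[m]$ of the second factor acts trivially on $\cF^{(1)}$. We identify its character group, by $\mu\mapsto m\mu$, with the $W$-module
$$\fX=\tfrac1mX^*(T)/X^*(T)=X_m/(X+\tfrac1m\bbZ\delta).$$
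We write $\bar\lambda\in\fX$ for the class of $\lambda\in X_m$. For $\chi\in\fX$ and a coroot $\alpha^\vee$, the pairing $\langle\chi,\alpha^\vee\rangle$ lies in $\bbQ/\bbZ$. An equivariant sheaf $M$ is the direct sum of its isotypic parts $M(\chi)$, so $K=\bigoplus_\chi K(\chi)$. By descent $K(0)=K'_{\hT}(\cF)$, with $\hT$ acting through its $m$-th power. For $\lambda=\mu+c\delta\in X_m$ let $\cL_\lambda$ be the structure sheaf of $\cF^{(1)}$ twisted by the character $(mc\delta,m\mu)$ of $\hT\times T$. For $\lambda\in X^*(T)$ it descends to the line bundle in (F2). Tensoring with $\cL_\lambda$ is an isomorphism $K(0)\simeq K(\bar\lambda)$.

\vskip8pt

The {\it Lang covering} of $C_w^{(1)}$ is
$$\tilde C_w=\{(x,u)\in C_w^{(1)}\times T:\ \gamma_w(x)=u^m\}\simeq C_w\times T.$$
The action lifts to it by $(h,z)\cdot(x,u)=(h^mxz^{-m},\kappa_w(h)uz^{-1})$. Let $\nu:\tilde S_w\to S_w^{(1)}$ be the normalization of $S_w^{(1)}$ in the function field of $\tilde C_w$. We define equivariant coherent sheaves
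$$\cO_w=\nu_*\cO_{\tilde S_w},\qquad\cJ_w=\nu_*\big(\text{ideal of functions vanishing on }\tilde S_w\setminus\tilde C_w\big).$$
Up to isomorphism they depend only on $w$. For $m=1$, the sheaf $\cO_w$ descends to the structure sheaf of the normalization of $S_w$.

\begin{lemma}\label{lem-eigen}
Let $\mu\in\frac1mX^*(T)$ and $\lambda=w\mu$. For every reduced expression of $w$,
$$\cO_w(\bar\mu)\simeq e^{-\lambda}\cL_\mu\otimes Rf_*\cO(\lfloor\Gamma_\lambda\rfloor),\qquad
\cJ_w(\bar\mu)\simeq e^{-\lambda}\cL_\mu\otimes Rf_*\cO(\lceil\Gamma_\lambda\rceil-\partial Z).$$
\end{lemma}
\Pf The higher direct images vanish by \ref{lem-chev} and \ref{lem-van}. Let $\gamma^\mu$ be the function $(m\mu)(u)$ on $\tilde C_w$; it is an $m$-th root of $\gamma^{m\mu}$. Over $C_w^{(1)}$ both sheaves on the left equal $\cO\cdot\gamma^\mu$. This is $e^{-\lambda}\cL_\mu$ by the formula for the action.

Let $V\subset S_w^{(1)}$ be open, with preimage $V'$ in $Z^{(1)}$, and let $g$ be a regular function on $V\cap C_w^{(1)}$. The function $g\gamma^\mu$ extends to $\nu^{-1}(V)$ if and only if its $m$-th power $g^m\gamma^{m\mu}$ is integral over $V$. Since $V'$ is smooth, and proper and birational over $V$, this means that $g^m\gamma^{m\mu}$ is regular on $V'$. By \ref{lem-chev} the condition is ${\rm div}(g)+\Gamma_\lambda\ge0$ on $V'$, that is, $g$ is a section of $\cO(\lfloor\Gamma_\lambda\rfloor)$.

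Both $\nu^{-1}(V)$ and $V'$ map onto the normalization of $V$. So the extension vanishes on the boundary if and only if $g^m\gamma^{m\mu}$ vanishes on the boundary of $V'$. This says that ${\rm div}(g)+\Gamma_\lambda$ has a positive coefficient along every $Z_j^{(1)}$ meeting $V'$, that is, $g$ is a section of $\cO(\lceil\Gamma_\lambda\rceil-\partial Z)$. \qed

\begin{prop}\label{prop-basis}
Each of the families $[\cJ_w(\chi)]$ and $[\cO_w(\chi)]$, for $w\in W$ and $\chi\in\fX$, is an $A$-basis of $K$. Moreover $K\otimes_A\bbZ=K'_T(\cF^{(1)})$, where $A\to\bbZ$ is the augmentation.
\end{prop}
\Pf Let $H$ be $\hT$ or $1$. Suppose that $C_w$ is open in $Y$, with complement $Y'$. By homotopy invariance \cite{Th}, all the higher equivariant $K'$-groups of $C_w$ are those of a point. The exact functor $V\mapsto V\otimes\cO_{S_w}$ then shows that restriction from $Y$ to $C_w$ is surjective on each of them. The localization sequence \cite{Th} therefore yields an exact sequence
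$$0\longrightarrow K'_H(Y')\longrightarrow K'_H(Y)\longrightarrow K'_H(\Spec\,k)\longrightarrow0.$$
By induction, any family of classes on the $S_w$ which restrict to generators on the $C_w$ is a basis of $K'_H(\cF)$. By \ref{lem-eigen} this applies to the $\cL_{-\mu}\otimes\cJ_w(\bar\mu)$ and to the $\cL_{-\mu}\otimes\cO_w(\bar\mu)$, for each $\mu$ and both choices of $H$. \qed

\subsection{Twisted Demazure operators}\label{sec-dem}

Let $\bq$ be an indeterminate. All operators are $A[\bq]$-linear and are written on the right. For $s\in\cS$ let $p_1,p_2$ be the projections of $\cF\times_{\cF_s}\cF$ and let $\Delta$ be the diagonal, a Cartier divisor. For $d\in\bbZ$ we define an operator on $K(0)[\bq]$ by
$$c\,U_s(d)=p_{2*}\Big([\cO(-d\Delta)]\cdot\big(1-\bq\,[(p_2^*\cK_s)(\Delta)]\big)\cdot p_1^*c\Big).$$
This makes sense on every $Y$ which is a union of fibres of $\pi_s$. It passes to the limit by flat base change and the projection formula. For $d=0$ and $\bq=0$ it is the Demazure operator $\pi_s^*\pi_{s*}$.

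For $\lambda\in X_m$, $c\in K(0)[\bq]$ and $\omega\in\Omega$ we put
\begin{align*}
(\cL_\lambda\otimes c)\,\sT_s&=\cL_{s\lambda}\otimes c\,U_s\big(\lfloor\langle\lambda,\alpha_s^\vee\rangle\rfloor+1\big),\\
(\cL_\lambda\otimes c)\,D_s&=\cL_{s\lambda}\otimes c\,U_s\big(\lceil\langle\lambda,\alpha_s^\vee\rangle\rceil\big),\\
(\cL_\lambda\otimes c)\,\sT_\omega&=\cL_{\omega^{-1}\lambda}\otimes r_{\omega*}c.
\end{align*}

To see that these are well defined on $K[\bq]$, we pass to fixed points. Let $Q$ be the fraction field of $A[\bq]$, and let $Q\rtimes W$ be the twisted group ring, in which $we^\lambda=e^{w\lambda}w$. The class $[x_w]$ restricts to $\prod_j(1-e^{-\beta_j})\ne0$ on $C_w$. By the proof of \ref{prop-basis}, the $[x_w]$ thus form a $Q$-basis of $Q\otimes_AK(0)$. We obtain a linear injection
$$\iota:K(0)[\bq]\longrightarrow Q\rtimes W,\qquad[x_w]\mapsto w.$$
By (F2) we have $\iota(\cL_\lambda\otimes c)=\iota(c)e^\lambda$ whenever $\bar\lambda=0$. The same formula, for arbitrary $\lambda$, therefore defines an injection $\iota$ on each $K(\chi)[\bq]$.

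For $a\in\frac1m\bbZ$ put
$$u_s(a)=\frac{(1-\bq)e^{a\alpha_s}}{1-e^{\alpha_s}}+\frac{\bq-e^{\alpha_s}}{1-e^{\alpha_s}}\,s\ \in Q\rtimes W.$$
It is immediate that
\begin{equation}\label{eq-shift}
e^\lambda u_s(a)=u_s(a+\langle\lambda,\alpha_s^\vee\rangle)\,e^{s\lambda}\qquad(\lambda\in X_m).
\end{equation}

\begin{lemma}\label{lem-loc}
The operators $\sT_s$, $D_s$ and $\sT_\omega$ are well defined. For $c\in K(\chi)[\bq]$,
$$\iota(c\,\sT_s)=\iota(c)u_s(a),\qquad\iota(c\,D_s)=\iota(c)u_s(a'),\qquad\iota(c\,\sT_\omega)=\iota(c)\omega,$$
where $a\in(0,1]$ and $a'\in[0,1)$ represent $-\langle\chi,\alpha_s^\vee\rangle$.
\end{lemma}
\Pf The class $[x_w]U_s(d)$ is that of $\cO(-dx_w)(1-\bq\,\cK_s(x_w))$ on the fibre of $\pi_s$ through $x_w$. With $\beta=w\alpha_s$, the fixed point formula on $\bP^1$ gives
$$[x_w]U_s(d)=\frac{e^{d\beta}(1-\bq)}{1-e^\beta}[x_w]+\frac{1-\bq e^{-\beta}}{1-e^{-\beta}}[x_{ws}].$$
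So $U_s(d)$ corresponds to right multiplication by $u_s(d)$. The first two formulas now follow from (\ref{eq-shift}), and the third from (F2). Their right hand sides do not involve the choice of $\lambda$. \qed

\vskip8pt

Let $\varepsilon_s$ be the projector onto the sum of the $K(\chi)[\bq]$ with $\langle\chi,\alpha_s^\vee\rangle=0$. It commutes with $\sT_s$.

\begin{prop}\label{prop-rel}
We have $D_s=\sT_s+(1-\bq)\varepsilon_s$ and
$$\sT_s^2=\bq+(\bq-1)\varepsilon_s\sT_s.$$
The operators $\sT_w=\sT_\omega\sT_{s_1}\cdots\sT_{s_l}$ and $D_w=\sT_\omega D_{s_1}\cdots D_{s_l}$ do not depend on the reduced expression of $w$. If $\ell(vw)=\ell(v)+\ell(w)$, then $\sT_v\sT_w=\sT_{vw}$ and $D_vD_w=D_{vw}$.
\end{prop}
\Pf The first identity follows from $u_s(0)=u_s(1)+1-\bq$. Write $x=e^{\alpha_s}$ and $u_s(a)=b_a+gs$. Since $s(b_{1-a})=-b_a$, we find
\begin{equation}\label{eq-quad}
u_s(a)u_s(1-a)=b_ab_{1-a}+g\,s(g)=\frac{(1-\bq)^2x+(\bq-x)(1-\bq x)}{(1-x)^2}=\bq.
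\end{equation}
If $a$ is attached to $\chi$ as in \ref{lem-loc}, then the number $a'$ attached to $s\chi$ is $1-a$. Hence $\sT_sD_s=\bq$, which is the quadratic relation. By \ref{lem-loc} the $\sT_\omega$ form an action of $\Omega$ which permutes the $\sT_s$, and likewise the $D_s$. As $D_s=\bq\sT_s^{-1}$ over $Q$, it remains to prove the braid relations for the $\sT_s$.

Let $s,s'\in\cS$ generate a finite dihedral group $W'$, with longest element $w=s_1\cdots s_l$. For either reduced word, the $\beta_j$ run through the positive roots of the root system with basis $\alpha_s,\alpha_{s'}$. For $\lambda\in X\otimes\bbR$ put
$$P(\lambda)=u_{s_1}(d_1)\cdots u_{s_l}(d_l),\qquad d_j=\lfloor\langle\lambda,\beta_j^\vee\rangle\rfloor+1.$$
It suffices to show that $P(\lambda)$ is the same for both words. For $\lambda=0$ this is the braid relation for the usual Demazure-Lusztig operators $u_s(1)$, see \cite{Lu}. So for $v\in W'$ the product $t_v$ of the $u_{s}(1)$ along a reduced word of $v$ is well defined. It is invertible by (\ref{eq-quad}).

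We reduce the general case to this one. Moving $\lambda$ slightly in a direction which is positive on $\alpha_s^\vee$ and $\alpha_{s'}^\vee$ changes no $d_j$. So we may assume that no $\langle\lambda,\beta_j^\vee\rangle$ is an integer. By (\ref{eq-shift}) we have $P(\lambda+\mu)=e^\mu P(\lambda)e^{-w^{-1}\mu}$ for $\mu\in X$, so we may also translate $\lambda$ by $X$. The group $(\bbZ\alpha_s+\bbZ\alpha_{s'})\rtimes W'$ acts transitively on the alcoves cut out by the hyperplanes $\langle\cdot,\beta_j^\vee\rangle\in\bbZ$. We may thus assume that there is $v\in W'$ with $0<\langle v\lambda,\beta_j^\vee\rangle<1$ for all $j$.

Now $d_j=1$ if $v\beta_j>0$ and $d_j=0$ if $v\beta_j<0$. Put $v_j=vs_1\cdots s_j$. In the first case $v_j>v_{j-1}$ and $t_{v_{j-1}}u_{s_j}(1)=t_{v_j}$. In the second case $v_j<v_{j-1}$ and $t_{v_{j-1}}u_{s_j}(0)=\bq\,t_{v_j}$ by (\ref{eq-quad}). The second case occurs $\ell(v)$ times. Hence $P(\lambda)=\bq^{\ell(v)}t_v^{-1}t_{vw}$ for both words. \qed

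\vskip8pt

We turn to the action on Schubert classes. For $\chi=\bar\lambda$ put
$$\one_\chi=[\cJ_1(\chi)]=e^{-\lambda}\cL_\lambda\otimes[x_1].$$

\begin{prop}\label{prop-explicit}
Let $w\in W$ and $\chi\in\fX$.

{\rm (i)} Modulo the span of the $[\cJ_v(w^{-1}\chi)]$ with $v<w$, we have
$$\one_\chi\sT_w\equiv\prod_j(1-\bq e^{-\beta_j})\cdot[\cJ_w(w^{-1}\chi)].$$

{\rm (ii)} At $\bq=0$ we have $\one_\chi\sT_w=[\cJ_w(w^{-1}\chi)]$ and $\one_\chi D_w=[\cO_w(w^{-1}\chi)]$. In particular, at $\bq=0$,
$$[\cJ_w(\chi)]\,\sT_s=\begin{cases}[\cJ_{ws}(s\chi)]&{\rm if}\ ws>w,\\ -[\cJ_w(\chi)]&{\rm if}\ ws<w\ {\rm and}\ \langle\chi,\alpha_s^\vee\rangle=0,\\ 0&{\rm otherwise}.\end{cases}$$
\end{prop}
\Pf Write $\chi=\bar\lambda$ with $\lambda=w\mu$ and $\mu\in\frac1mX^*(T)$. Put $d_j=\lfloor\langle\lambda,\beta_j^\vee\rangle\rfloor+1$. By definition,
$$\one_\chi\sT_w=e^{-\lambda}\cL_\mu\otimes[x_\omega]U_{s_1}(d_1)\cdots U_{s_l}(d_l).$$
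Note that $-\sum d_jZ_j=\lceil\Gamma_\lambda\rceil-\partial Z$. Applying flat base change and the projection formula at each stage of the tower $Z$ gives
\begin{equation}\label{eq-BS}
\one_\chi\sT_w=e^{-\lambda}\cL_\mu\otimes f_*\Big([\cO(\lceil\Gamma_\lambda\rceil-\partial Z)]\prod_j\big(1-\bq\,[(y_j^*\cK_{s_j})(Z_j)]\big)\Big).
\end{equation}
This class comes from $S_w^{(1)}$. On $C_w$, the line bundle $(y_j^*\cK_{s_j})(Z_j)$ has weight $\omega s_1\cdots s_j\alpha_{s_j}=-\beta_j$ at the origin. This proves (i).

At $\bq=0$, the right hand side of (\ref{eq-BS}) is $[\cJ_w(\bar\mu)]$ by \ref{lem-eigen}. For $D_w$ the same computation produces $\lfloor\Gamma_\lambda\rfloor$ in place of $\lceil\Gamma_\lambda\rceil-\partial Z$, hence $[\cO_w(\bar\mu)]$. The last formula follows from \ref{prop-rel}. \qed

\subsection{Pro-$p$ Iwahori-Hecke algebras}

Let $m=q-1$, so that $T[m]=T(\bbF_q)=:\bbT$. Let $N$ be the normalizer of $T$. A uniformizer $\varpi$ of $F$ identifies $W^{(1)}=N(F)/(T(F)\cap I^{(1)})$ with $\Lambda\rtimes N(\bbF_q)$. This group is an extension of $W$ by $\bbT$ and inherits the length function. For a root $\alpha$ let $\phi_\alpha:SL_2\to G$ be an associated homomorphism over $\bbZ$. If $\alpha_s=\alpha+j\delta$, put
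$$n_s=\phi_\alpha\begin{pmatrix}0&\varpi^j\\-\varpi^{-j}&0\end{pmatrix}\in W^{(1)}.$$
By \cite{Vi}, the characteristic functions $\tau_n$ of the double cosets, $n\in W^{(1)}$, form a basis of $\sH^{(1)}_\bbZ$ with defining relations
$$\begin{array}{rcll}
\tau_n\tau_{n'}&=&\tau_{nn'}&{\rm if}\ \ell(nn')=\ell(n)+\ell(n'),\\[4pt]
\tau_{n_s}^2&=&q\,\tau_{n_s^2}+c_s\tau_{n_s}&{\rm for}\ s\in\cS.
\end{array}$$
Here $n_s^2=\alpha_s^\vee(-1)$ and $c_s=\sum_{u\in\bbF_q^\times}\tau_{\alpha_s^\vee(u)}$. There is a second basis $\tau_n^*$. It satisfies the first relation, and is determined by $\tau_{n_s}^*=\tau_{n_s}-c_s$ and by $\tau_n^*=\tau_n$ for $\ell(n)=0$.

\vskip8pt

Let $\bbO=\bbZ[\frac1{q-1},\zeta]$, where $\zeta$ is a complex root of unity of order $2(q-1)$. Fix a homomorphism $\bbO\to k$. It identifies $\mu_{q-1}(\bbO)$ with $\bbF_q^\times$, hence $\fX$ with the group of characters $\bbT\to\bbO^\times$. We have $\chi\circ\alpha^\vee=1$ if and only if $\langle\chi,\alpha^\vee\rangle=0$. Let $e_\chi\in\bbO[\bbT]$ be the idempotent of $\chi$.

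The extension $W^{(1)}$ need not split. The next lemma, a variant of a result of Howlett-Lehrer \cite{HL}, takes care of this.

\begin{lemma}\label{lem-eps}
There are roots of unity $\epsilon(\chi,n)\in\bbO^\times$, for $\chi\in\fX$ and $n\in W^{(1)}$, with the following properties.
\begin{itemize}
\item[(a)] $\epsilon(\chi,nn')=\epsilon(\chi,n)\,\epsilon(w^{-1}\chi,n')$, where $w\in W$ is the image of $n$.
\item[(b)] $\epsilon(\chi,z)=\chi(z)$ for $z\in\bbT$, and $\epsilon(\chi,n)=1$ for $n\in\Lambda$.
\item[(c)] $\epsilon(\chi,n_s)=1$ if $s\in\cS$ and $\chi\circ\alpha_s^\vee=1$.
\end{itemize}
\end{lemma}
\Pf For a character $\eta$ of $\bbF_q^\times$ put $g(\eta)=1$ if $\eta(-1)=1$. Otherwise $q$ is odd, and we put $g(\eta)=\zeta^{(q-1)/2}$. Then $g(\eta)g(\eta^{-1})=\eta(-1)$.

The group $N(\bbF_q)$ is generated by $\bbT$ and the $n_s$ with $s\in\cS\cap W_0$. Defining relations are the conjugation action on $\bbT$, the relations $n_s^2=\alpha_s^\vee(-1)$, and the braid relations \cite{Ti}. On a free $\bbO$-module with basis $v_\chi$ put
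$$v_\chi z=\chi(z)v_\chi,\qquad v_\chi n_s=g(\chi\circ\alpha_s^\vee)\,v_{s\chi}.$$
The first two kinds of relations are clearly respected. Both sides of a braid relation produce the factor $\prod_\beta g(\chi\circ\beta^\vee)$, where $\beta$ runs through the positive roots of the rank two subsystem. So we have a right action of $N(\bbF_q)$. We inflate it to $W^{(1)}$ and define $\epsilon$ by $v_\chi n=\epsilon(\chi,n)v_{w^{-1}\chi}$. This gives (a) and (b).

For (c), let $\alpha$ be the gradient of $\alpha_s$. Choose $n\in N(\bbF_q)$ and $s'\in\cS\cap W_0$ with $n(\alpha_{s'})=\alpha$. The image of $n_s$ in $N(\bbF_q)$ is $n\,n_{s'}\alpha_{s'}^\vee(u)\,n^{-1}$ for some $u\in\bbF_q^\times$. The vector $v_\chi n$ is a multiple of some $v_{\chi'}$ with $\chi'\circ\alpha_{s'}^\vee=1$, and is therefore fixed by $n_{s'}\alpha_{s'}^\vee(u)$. \qed

\vskip8pt

For a commutative $A$-algebra $R$ put $K_R=K\otimes_AR$. We specialize the operators to $K_R$ by $\bq\mapsto q$.

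\begin{thm}\label{thm-main}
Let $G$ be a split connected reductive group and let $R$ be a commutative $A\otimes\bbO$-algebra. Letting $\tau_n$ act on $K(\chi)_R$ by $\epsilon(\chi,n)\sT_w$, where $w$ is the image of $n$, makes $K_R$ a right $\sH^{(1)}_R$-module. If $1-qe^{-\beta}\in R^\times$ for all positive affine roots $\beta$, then
$$\Xi:\sH^{(1)}_R\longrightarrow K_R,\qquad h\mapsto[\cJ_1]\,h$$
is an isomorphism of right modules. In particular:

{\rm (i)} There is an isomorphism $\sH^{(1)}_{k[\hT]}\car K'_{\hT\times T}(\cF^{(1)})\otimes k$ of right modules with
$$e_\chi\tau_n\mapsto\epsilon(\chi,n)[\cJ_w(w^{-1}\chi)],\qquad e_\chi\tau_n^*\mapsto\epsilon(\chi,n)[\cO_w(w^{-1}\chi)].$$

{\rm (ii)} For every commutative $\bbO$-algebra $R$ there is an isomorphism of right modules $\sH^{(1)}_R\simeq K'_T(\cF^{(1)})\otimes R$.
\end{thm}
\Pf The relations $\tau_n\tau_{n'}=\tau_{nn'}$ hold by \ref{prop-rel} and \ref{lem-eps}(a). On $K(\chi)_R$, the square of the operator attached to $n_s$ is $\chi(n_s^2)\sT_s^2$. If $\chi\circ\alpha_s^\vee\ne1$, this equals $q\chi(n_s^2)$, and $c_s$ acts by zero. If $\chi\circ\alpha_s^\vee=1$, it equals $q+(q-1)\sT_s$, while $c_s$ acts by $q-1$ and $\tau_{n_s}$ acts by $\sT_s$ according to \ref{lem-eps}(c). The quadratic relation holds in both cases, so we have a module. In it $e_\chi$ is the projector onto $K(\chi)_R$, and $\tau_n^*$ acts on $K(\chi)_R$ by $\epsilon(\chi,n)D_w$.

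Choose one lift $n$ of each $w\in W$. The $e_\chi\tau_n$ form a basis of $\sH^{(1)}_R$, and
$$\Xi(e_\chi\tau_n)=\epsilon(\chi,n)\one_\chi\sT_w.$$
By \ref{prop-explicit}(i) these elements are triangular with respect to the basis of \ref{prop-basis}, with invertible diagonal entries. So $\Xi$ is bijective.

For $R=A\otimes k$ we have $q=0$, and (i) follows from \ref{prop-explicit}(ii). For (ii), let $A$ act on $R$ through the augmentation. Then $1-qe^{-\beta}=1-q$ is a unit, and $K_R=K'_T(\cF^{(1)})\otimes R$ by \ref{prop-basis}. \qed

\vskip8pt

For the Iwahori-Hecke algebra no roots of unity are needed, and we obtain the theorem of \cite{S1} for all split groups in its original normalization.

\begin{cor}\label{cor-iw}
Let $m=1$ and let $S_w^\nu$ be the normalization of $S_w$. Letting $(-1)^{\ell(w)}\tau_w$ act by $D_w$ defines an action of $\sH_{k[\hT]}$, and
$$\sH_{k[\hT]}\car K'_{\hT}(\cF)\otimes k,\qquad(-1)^{\ell(w)}\tau_w\mapsto[\cO_{S_w^\nu}]$$
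is an isomorphism of right modules.
\end{cor}
\Pf Here $\varepsilon_s=1$ and $q=0$, so $D_s=\pi_s^*\pi_{s*}$ is idempotent. The Iwahori-Matsumoto relations hold by \ref{prop-rel}. The displayed map is $h\mapsto[x_1]h$ by \ref{prop-explicit}(ii), and it is bijective by \ref{prop-basis}. \qed

\vskip8pt

Remark: The spherical submodule of \cite{S1} has a version for each $\chi$. Let $\Lambda_+$ be the monoid of translations $b\in W$ which have minimal length in $W_0b$, and let $w_0$ be the longest element of $W_0$. Length is additive on $\Lambda_+$, and translations act trivially on $\fX$. So \ref{thm-main}(i) gives $[\cO_{w_0b}(\chi)]\,\tau^*_{b'}=[\cO_{w_0bb'}(\chi)]$ for $b,b'\in\Lambda_+$. These classes therefore span a free $k[\Lambda_+]$-module of rank one.

\subsection{Non-split groups}

In this subsection $G$ is an arbitrary connected reductive group over $F$. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Choose a maximal $\breve F$-split torus which is defined over $F$ and contains a maximal $F$-split torus. We take $I$ to be attached to a $\sigma$-stable alcove in its apartment. The special fibre of the canonical integral model of this torus is a torus $T$ over $\bbF_q$, and $\bbT=T(\bbF_q)=I/I^{(1)}$.

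Let $(W_\aff,\cS)$ be the affine Weyl group of $G(\breve F)$. Let $\Omega$ be the group of $\sigma$-fixed elements of length zero in the Iwahori-Weyl group of $G(\breve F)$, and put $W=W_\aff\rtimes\Omega$. If $J\subset\cS$ generates a finite group $W_J$, let $G_J$ be the reductive quotient of the special fibre of the corresponding parahoric group scheme. It has maximal torus $T$ and Weyl group $W_J$. Its simple roots $\alpha_s\in X^*(T)$ and coroots $\alpha_s^\vee\in X_*(T)$, $s\in J$, do not depend on $J$.

The $\alpha_s$ are inward normals to the walls of an alcove. Hence $(X^*(T),\alpha_s,\alpha_s^\vee)_{s\in\cS}$ is a Kac-Moody root datum with Weyl group $W_\aff$, and $\Omega$ acts on it. Let $\cG\supset\cB\supset\cB^{(1)}$ be the associated Kac-Moody group ind-scheme over $k$, its Borel subgroup and the pro-unipotent radical of the latter. We refer to \cite{Ma}, and to \cite[\S9.1]{RW} for arbitrary root data. Put
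$$\cF=(\cG\rtimes\Omega)/\cB,\qquad\cF^{(1)}=(\cG\rtimes\Omega)/\cB^{(1)}.$$
This definition does not depend on the characteristic of $F$. The facts (F1)--(F4) hold with $\hT=T$, $X=X^*(T)$ and $\delta=0$; the Frobenius splitting is due to Mathieu \cite{Ma}. So \ref{prop-basis}, \ref{prop-rel} and \ref{prop-explicit} are available.

\vskip8pt

Let $\varphi$ be the Frobenius endomorphism of $T$ and let $m$ be the exponent of $\bbT$. The group $\hat\bbT$ of characters $\bbT\to k^\times$ is $X/(\varphi^*-1)X$. The map $(\varphi^*-1)^{-1}$ identifies it with the $\varphi^*$-invariants of $X\otimes\bbQ/\bbZ$, functorially in $T$. In this way $\hat\bbT\subset\fX$. For $\chi\in\hat\bbT$ we let $z\in\bbT$ act on $K(\chi)\otimes k$ by $\chi(z)$.

We recall the structure of the Hecke algebra. The Iwahori-Weyl group of $G(F)$ is $W^\sigma=W_\aff^\sigma\rtimes\Omega$. Its simple reflections $r$ are the longest elements of the finite groups $W_J$, where $J$ is a $\sigma$-orbit in $\cS$. Its length function $\ell_F$ is additive on a product if and only if $\ell$ is; see \cite[\S2.3]{GH}. We have the character $\sgn(w)=(-1)^{\ell(w)-\ell_F(w)}$ of $W^\sigma$.

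The algebra $\sH^{(1)}_k$ has a basis $\tau_n$ indexed by an extension $W^{(1)}$ of $W^\sigma$ by $\bbT$. Let $G_J'\subset G_J(\bbF_q)$ be the subgroup generated by the two opposite relative root subgroups, and put $\bbT_r=\bbT\cap G_J'$. Let $n_r\in G_J'$ be an admissible lift of $r$, that is, the element of the normalizer attached to a nontrivial root element. By \cite{Vi} and \cite[Ch.~IV]{AHHV} the defining relations are $\tau_n\tau_{n'}=\tau_{nn'}$ when lengths add, and
$$\tau_{n_r}^2=-\theta_r\tau_{n_r},\qquad\theta_r=|\bbT_r|^{-1}\sum_{z\in\bbT_r}\tau_z.$$
The $n_r$ satisfy the braid relations, by \cite[6.1.8]{BT} applied to the finite groups $G_{J\cup J'}(\bbF_q)$ of relative rank two; compare \cite[IV.6]{AHHV}. They therefore define lifts $n_v$ of all $v\in W_\aff^\sigma$.

Choose lifts $\dot\omega$ of the $\omega\in\Omega$, with $\dot 1=1$. For $\omega\in\Omega$ and $n\in W^{(1)}$ there is a unique expression
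\begin{equation}\label{eq-cocycle}
\dot\omega\,n=n_u\,\dot\omega'\,z(\omega,n)\qquad{\rm with}\quad u\in W_\aff^\sigma,\ \omega'\in\Omega,\ z(\omega,n)\in\bbT.
\end{equation}

\begin{thm}\label{thm-nonsplit}
Let $G$ be any connected reductive group over $F$ and let $R$ be a commutative $A\otimes k$-algebra. Let $M\subset K_R$ be the direct summand with basis the $[\cJ_w(\chi)]$, $w\in W^\sigma$, $\chi\in\hat\bbT$. For $n\in W^{(1)}$ with image $w$, let $\tau_n$ act by
$$c\mapsto\sgn(w)\,(c\,\sT_w)\,z(\omega,n)$$
on classes $c\in M$ supported on the connected component of $x_\omega$. This makes $M$ a right $\sH^{(1)}_R$-module, and there is an isomorphism of right modules
$$\Xi:\sH^{(1)}_R\car M,\qquad\tau_{n_v\dot\omega}\mapsto\sgn(v)\sum_{\chi\in\hat\bbT}[\cJ_{v\omega}(\chi)].$$
If $G$ is residually split, then $M=K_R$.
\end{thm}
\Pf Let $r$ correspond to $J$. The group of rational points of the simply connected cover of the derived group of $G_J$ is generated by its root subgroups. So $\bbT_r$ is the image of $T_{\rm sc}(\bbF_q)$, where $T_{\rm sc}$ is the torus with cocharacter lattice $\bigoplus_{s\in J}\bbZ\alpha_s^\vee$. By functoriality, $\chi\in\hat\bbT$ is trivial on $\bbT_r$ if and only if $\langle\chi,\alpha_s^\vee\rangle=0$ for all $s\in J$. Hence $\theta_r$ acts as $\prod_{s\in J}\varepsilon_s$ on
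$$M'=\bigoplus_{\chi\in\hat\bbT}K(\chi)_R.$$
The $\sT_w$ with $w\in W^\sigma$ preserve $M'$ and satisfy $z\,\sT_w=\sT_w\,(w^{-1}zw)$.

Since $q=0$ in $R$, \ref{prop-rel} gives $\sT_r\sT_s=-\sT_r\varepsilon_s$ for $s\in J$. Thus $\sT_s$ multiplies an element of $K_R\sT_r\cap K(\chi)_R$ by $-1$ if $\langle\chi,\alpha_s^\vee\rangle=0$, and by $0$ otherwise. Every $s\in J$ occurs in a reduced word for $r$. Hence, on $M'$,
$$\sT_r^2=(-1)^{\ell(r)}\sT_r\theta_r=(-1)^{\ell(r)}\theta_r\sT_r.$$
So the operators $\sgn(r)\sT_r$ satisfy the quadratic relations. They satisfy the braid relations of $W_\aff^\sigma$ by \ref{prop-rel}.

Let $\sH_\aff\subset\sH^{(1)}_R$ be the subalgebra with basis $\tau_{n_v}\tau_z$. It is presented over $R[\bbT]$ by the $\tau_{n_r}$ with the conjugation, braid and quadratic relations, since these reduce every word to a combination of basis elements. It therefore acts on $M'$, with $\tau_{n_v}$ acting by $\sgn(v)\sT_v$.

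We have $\sH^{(1)}_R=\bigoplus_\omega\sH_\aff\tau_{\dot\omega}$. Put $\one=\sum_{\chi\in\hat\bbT}\one_\chi$ and define $\Xi(h\tau_{\dot\omega})=(\one h)\sT_\omega$ for $h\in\sH_\aff$. By \ref{prop-explicit}(ii), $\Xi$ maps the basis element $e_\chi\tau_{n_v\dot\omega}$ to $\sgn(v)[\cJ_{v\omega}((v\omega)^{-1}\chi)]$. So it is a bijection onto $M$, and $\Xi(\sH_\aff\tau_{\dot\omega})$ is the part supported on the component of $x_\omega$. With the notation of (\ref{eq-cocycle}) and $z=z(\omega,n)$, we have $u\omega'=\omega w$ and $\sgn(u)=\sgn(w)$. Therefore
$$\Xi(h\tau_{\dot\omega}\tau_n)=\Xi(h\tau_{n_u}\tau_{\dot\omega'}\tau_z)=\sgn(u)\,(\one h)\sT_u\sT_{\omega'}z=\sgn(w)\,\Xi(h\tau_{\dot\omega})\sT_w\,z.$$
So $\Xi$ transports right multiplication to the stated operators. If $G$ is residually split, then $T$ is split and $\sigma$ acts trivially on $W$. In that case $\hat\bbT=\fX$ and $M=K_R$. \qed

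\subsection{Two obstructions}

We return to a split group $G\neq1$ and its loop group, and take $m=1$. We show that the modifications made in \ref{thm-main} and \ref{cor-iw} cannot be omitted.

\begin{prop}\label{prop-torsion}
The $k[\hT]$-module $K'_{\hT}(\cF^{(1)})\otimes k$ is torsion. In particular it is not isomorphic to $\sH^{(1)}_{k[\hT]}$.
\end{prop}
\Pf Let $0\neq\mu\in X^*(T)$. The function $\gamma^\mu$ is a unit on $C_w^{(1)}$ of weight $-w\mu$. Multiplication by it identifies every equivariant sheaf on $C_w^{(1)}$ with its twist by $e^{-w\mu}$. So $1-e^{-w\mu}$ kills $K'_{\hT}(C_w^{(1)})$. By the localization sequence, $K'_{\hT}(Y^{(1)})$ is killed by a finite product of such elements, and this product is nonzero in $k[\hT]$. \qed

\begin{prop}\label{prop-nonnormal}
The identities $\pi_s^*\pi_{s*}[\cO_{S_w}]=[\cO_{S_{ws}}]$ hold in $K'_{\hT}(\cF)\otimes k$ for all $w$ and $s$ with $ws>w$ if and only if $p\nmid|\pi_1(G_{\rm der})|$.
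\end{prop}
\Pf If $p\nmid|\pi_1(G_{\rm der})|$, then all $S_w$ are normal \cite[Thm.~0.3]{PR} and \ref{cor-iw} applies. Conversely, suppose that the identities hold. By \ref{cor-iw} and induction, $[\cO_{S_w}]\equiv[\cO_{S_w^\nu}]$ modulo $p$ for all $w\in W_\aff$.

We mark with a prime the objects attached to the simply connected cover $G'$ of $G_{\rm der}$. The map $\cF'\to\cF$ is injective on points and induces the normalization $S_w'\to S_w$. Moreover $\cF'=\varinjlim S_w'$ as ind-schemes. For these facts see \cite[Thms.~6.1, 8.4]{PR} and \cite[\S\S1, 2]{HLR}.

Let $\cU\subset\cF$ be the open cell \cite{Fa}, \cite{HLR}. It is ind-affine. Its $R$-points are the elements of $G(R[t^{-1}])$ whose value at $t^{-1}=0$ lies in the unipotent radical of the Borel subgroup opposite to $B$. Let $2\rho^\vee$ be the sum of the positive coroots. For $h\gg0$ the cocharacter $a\mapsto(2\rho^\vee(a),a^h)$ contracts $\cU$ to $x_1$ as $a\to\infty$, and likewise $\cU'$. Being open and stable, these cells consist exactly of the points with limit $x_1$. Hence $\cU'$ is the preimage of $\cU$. We obtain an inclusion of connected graded algebras
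$$B_w=\cO(S_w\cap\cU)\ \subset\ B_w'=\cO(S_w'\cap\cU').$$
Taking the Hilbert series of the sections over $\cU$ is an additive map ${\rm ch}:K'_{\hT}(\cF)\to\bbZ((x))$. So ${\rm ch}\,B_w\equiv{\rm ch}\,B_w'$ modulo $p$ for all $w\in W_\aff$.

We compute the limits of these series. A point of $\cU$ over a local Artinian ring which reduces to the identity lies in the big cell of $G$. It is thus described by root coordinates $\sum_nb_{\alpha,n}t^{-n}$ and torus coordinates $1+\sum_{n\ge1}a_{i,n}t^{-n}$. The coefficients are nilpotent and almost all zero, with $n\ge0$ for negative $\alpha$ and $n\ge1$ for positive $\alpha$. Let $P$ be the graded polynomial ring on the $a_{i,n}$ and $b_{\alpha,n}$. Its graded pieces are finite dimensional, $\deg a_{i,n}=hn$, and the formal completion of $\cU$ at $x_1$ is $\varinjlim_d\Spec(P/P_{>d})$.

It follows that $B_w$ is a quotient of $P$ and $B_w'$ is a quotient of $P'$, compatibly with the natural map $P\to P'$. As $\cF'=\varinjlim S_w'$, the map $P'\to B_w'$ is bijective in any given degree for large $w$. Under it $B_w$ corresponds to the image $P''$ of $P\to P'$. We conclude that ${\rm ch}\,P''\equiv{\rm ch}\,P'$ modulo $p$.

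The map $G'\to G$ is an isomorphism on root groups. In suitable coordinates $T'\to T$ is $(z_i)\mapsto(z_1^{d_1},\dots,z_l^{d_l},1,\dots,1)$, where $\prod_id_i=|\pi_1(G_{\rm der})|$. Let $r_i$ be the largest power of $p$ dividing $d_i$. The coefficients of
$$\Big(1+\sum_na_{i,n}t^{-n}\Big)^{d_i}=\Big(1+\sum_na_{i,n}^{r_i}t^{-nr_i}\Big)^{d_i/r_i}$$
generate the same algebra as the $a_{i,n}^{r_i}$, since $d_i/r_i$ is invertible in $k$. So $P''$ is the polynomial subring of $P'$ on the $b_{\alpha,n}$ and the $a_{i,n}^{r_i}$. In $\bbF_p[[x]]$ we get
$$1=\frac{{\rm ch}\,P'}{{\rm ch}\,P''}=\prod_{i}\prod_{n\geq1}\frac{1-x^{hnr_i}}{1-x^{hn}}=\Big(\prod_{n\ge1}(1-x^{hn})\Big)^{\sum_i(r_i-1)}.$$
The group $1+x\bbF_p[[x]]$ is torsion free. Hence all $r_i$ equal $1$. \qed

\end{document}
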